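\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Ces\`aro means by Cauchy's formula]
{Ces\`aro means on the sphere, the ball and the simplex by Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ces\`aro means, $h$-harmonics, Poisson kernel, Lebesgue constants}
\subjclass[2020]{33C50, 42B08, 42C10}

\begin{abstract}
A short proof is given of the pointwise estimates of Dai and Xu for the
$(C,\delta)$ kernels, $\delta>-1$, and the projection kernels associated with
the weight $\prod_{i=1}^{d+1}|x_i|^{2\kappa_i}$ on the sphere, and of the exact
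order of the operator norms. The kernel estimates come from one change of
contour in the Poisson kernel, followed by Cauchy's inequality on a circle. The
lower bounds for the norms come from the Fej\'er--Riesz inequality. The
argument covers the ball and the simplex, including a case of the projection on
the ball for which Dai and Xu gave only an upper bound.
\end{abstract}

\maketitle

\section{Introduction}

The uniform convergence of the Ces\`aro means of a Jacobi series is governed by
a critical index, which is classically found from the asymptotics of the Jacobi
polynomials \cite[Chapter IX]{Sz}. Dai and Xu \cite{DaiXu} determined the size
of these means, on both sides of the critical index, for three families of
expansions in several variables. The purpose of this paper is to give a simpler
proof of their results.

Fix $d\ge1$ and $\kappa_1,\dots,\kappa_{d+1}\ge0$, and put
$$
 |\kappa|=\sum_{i=1}^{d+1}\kappa_i,\qquad \lambda=|\kappa|+\frac{d-1}2,\qquad
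 \sigma_\kappa=\lambda-\min_i\kappa_i .
$$
The weights in question are $h_\kappa^2(x)=\prod_{i=1}^{d+1}|x_i|^{2\kappa_i}$
on the unit sphere $S^d\subset\RR^{d+1}$, and
\begin{align*}
 W_\kappa^B(x)&=(1-\|x\|^2)^{\kappa_{d+1}-1/2}\prod_{i=1}^d|x_i|^{2\kappa_i},\\
 W_\kappa^T(x)&=(1-x_1-\dots-x_d)^{\kappa_{d+1}-1/2}\prod_{i=1}^dx_i^{\kappa_i-1/2}
\end{align*}
on the unit ball $B^d$ and the standard simplex $T^d$ of $\RR^d$. Each weight
$W$ is normalized to a probability measure; on the sphere this measure is
called $\nu_\kappa$. We write $\proj_n(W)$ for the orthogonal projection onto
the polynomials of degree $n$ that are orthogonal to all polynomials of lower
degree, and $P_n(W;x,y)$ for its kernel. On the sphere these polynomials are
Dunkl's spherical $h$-harmonics.

Our starting point, as in \cite{DaiXu}, is the explicit formula of Dunkl and Xu
for the kernel \cite{D,X97b,DuXu}. Let $\mu_j$ be the probability measure on
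$[-1,1]$ proportional to $(1+t)(1-t^2)^{\kappa_j-1}dt$ if $\kappa_j>0$, and the
unit mass at $1$ if $\kappa_j=0$. Let $\mu=\mu_1\times\dots\times\mu_{d+1}$ and
$a=(x_1y_1,\dots,x_{d+1}y_{d+1})$. The formula says that $P_n(h_\kappa^2;x,y)$
is the $\mu$-average of the Gegenbauer polynomial
$\frac{n+\lambda}{\lambda}C_n^\lambda(\ip at)$. We use it in the equivalent
form, valid also for $\lambda=0$,
\begin{equation}\label{poisson}
 \sum_{n=0}^\infty P_n(h_\kappa^2;x,y)z^n
 =\int\frac{1-z^2}{(1-2z\ip at+z^2)^{\lambda+1}}\,d\mu(t),\qquad |z|<1 .
\end{equation}

The other two domains are images of the sphere under
$\phi_B(x)=(x_1,\dots,x_d)$ and $\phi_T(x)=(x_1^2,\dots,x_d^2)$. These maps
carry $\nu_\kappa$ to the normalized weights, and for $x,y\in S^d$ one has (see
\cite{DuXu})
\begin{align}
 P_n(W_\kappa^B;\phi_Bx,\phi_By)
  &=\frac12\sum_{\pm}P_n\bigl(h_\kappa^2;x,(y_1,\dots,y_d,\pm y_{d+1})\bigr),
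  \label{ball}\\
 P_n(W_\kappa^T;\phi_Tx,\phi_Ty)
  &=\frac1{2^{d+1}}\sum_{\varepsilon\in\{\pm1\}^{d+1}}
   P_{2n}\bigl(h_\kappa^2;x,(\varepsilon_1y_1,\dots,\varepsilon_{d+1}y_{d+1})\bigr).
  \label{simplex}
\end{align}

For $\delta\ge-1$ define $A_n^\delta$ by
$\sum_n A_n^\delta z^n=(1-z)^{-\delta-1}$, and set
$$
 L_n^\delta(W;x,y)=\sum_{k=0}^nA_{n-k}^\delta P_k(W;x,y).
$$
Thus $L_n^{-1}=P_n$. If $\delta>-1$, then $A_n^\delta$ is comparable to
$(n+1)^\delta$, and $K_n^\delta=L_n^\delta/A_n^\delta$ is the kernel of the
$(C,\delta)$ mean $S_n^\delta(W)$.

Xu \cite{X97} proved that the means on the sphere converge for
$\delta>\lambda$. Li and Xu \cite{LX} identified $\sigma_\kappa$ as the critical
index, using a kernel estimate for $\delta\ge(d-1)/2$. Dai and Xu \cite{DaiXu}
extended the estimate to all $\delta>-1$ and to the projections, and found the
order of the norms; see also their book \cite{Book}. They expand the
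one-variable Ces\`aro kernel into finitely many Jacobi polynomials and an
infinite series of kernels of higher order, for which they quote a separate
bound. The integrals of the Jacobi polynomials against $\mu$ are then estimated
by cutoffs, repeated integration by parts and induction. A localized version of
this step, again by integration by parts, is in \cite[Section 4]{DaiXu2}. Their
lower bound rests on an asymptotic expansion of an oscillatory integral, with
three cases according to the parameters. Negative $\kappa_i$, which we do not
consider, are treated by Dai and Ge \cite{DG}.

We replace both halves of this proof. For the upper bounds we estimate the
function \eqref{poisson} at complex $z$ by bending each interval $[-1,1]$ into
two sides of a triangle, and then apply Cauchy's inequality on $|z|=e^{-1/n}$.
This one computation gives both terms of the kernel estimate, for every
$\delta\ge-1$ and on all three domains. For the lower bounds we evaluate the
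kernel outside the interval of orthogonality, where all its terms are positive.
No estimate of an oscillating polynomial is needed in either half. Jacobi
polynomials occur only in Lemma \ref{growth}, through their explicit formula
and their norm.

The individual tools are classical. Reading the size of Taylor coefficients
from the singularities of a generating function goes back to Darboux
\cite[\S8.4]{Sz}, and generating functions have been used for Ces\`aro means of
ultraspherical series since Fej\'er and Kogbetliantz. The change of contour is
the usual device for isolating the endpoint contributions to an integral. For
real $z$, Poisson kernels like \eqref{poisson} were estimated one variable at a
time by Nowak and Sj\"ogren \cite[Appendix]{NS}; Lemma \ref{contour} is a
complex counterpart of such bounds. Lower bounds for a Jacobi multiplier in
terms of its last coefficient are known as Cohen type inequalities
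\cite{DS,M}. Proposition \ref{lower} is a relative of these, and for $d=1$,
$\kappa=0$ it is a case of Hardy's inequality for $H^1$. The passage from the
kernel estimate to the upper bound for the norm, and the choice of a coordinate
vector as test point, follow \cite{LX,DaiXu}.

In Section 2 we state the theorems and derive the order of the norms from the
kernel estimates and Proposition \ref{lower}. The kernel estimates are proved
in Section 3 and the proposition in Section 4.

\section{Main results}

The letter $c$ stands for positive constants that depend only on $d$, $\kappa$
and the exponents in the statement at hand, and $A\sim B$ means
$c^{-1}B\le A\le cB$. We write $\|\cdot\|_p$ for the operator norm on the
weighted space $L^p$, with the continuous functions in place of $L^\infty$. The
coordinate vectors of $\RR^{d+1}$ are $e_1,\dots,e_{d+1}$.

\subsection{Expansions on the sphere}
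For $x,y\in S^d$ and $n\ge1$ let
$$
 \bar x=(|x_1|,\dots,|x_{d+1}|),\qquad \rho=\|\bar x-\bar y\|+n^{-1}.
$$
The next two statements are Theorems 2.1 and 2.2 of \cite{DaiXu}.

\begin{thm}\label{pointwise}
For $\delta>-1$, $n\ge1$ and $x,y\in S^d$,
\begin{align}
 |K_n^\delta(h_\kappa^2;x,y)|&\le c\left[
 \frac{\prod_{j=1}^{d+1}(|x_jy_j|+\rho/n)^{-\kappa_j}}
      {n^{\delta-(d-1)/2}\rho^{\delta+(d+1)/2}}
 +\frac{\prod_{j=1}^{d+1}(|x_jy_j|+\rho^2)^{-\kappa_j}}{n\rho^{d+1}}\right],
 \label{estK}\\
 |P_n(h_\kappa^2;x,y)|&\le c\,(n/\rho)^{(d-1)/2}
 \prod_{j=1}^{d+1}(|x_jy_j|+\rho/n)^{-\kappa_j}.\label{estP}
\end{align}
\end{thm}

\begin{thm}\label{norms}
Let $W=h_\kappa^2$. For $p\in\{1,\infty\}$ and $n\ge2$,
$$
 \|\proj_n(W)\|_p\sim n^{\sigma_\kappa},\qquad
 \|S_n^\delta(W)\|_p\sim
 \begin{cases}
 1,&\delta>\sigma_\kappa,\\
 \log n,&\delta=\sigma_\kappa,\\
 n^{\sigma_\kappa-\delta},&-1<\delta<\sigma_\kappa.
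 \end{cases}
$$
Consequently, $\delta>\sigma_\kappa$ is necessary and sufficient for
$S_n^\delta(W)$ to tend strongly to the identity for every $1\le p\le\infty$.
\end{thm}

All lower bounds will come from the following inequality. Note that, by
\eqref{poisson}, $P_k(h_\kappa^2;e_j,y)$ is a polynomial in $y_j$ alone, of
degree at most $k$ and with the parity of $k$.

\begin{prop}\label{lower}
Let $1\le j\le d+1$ and $\sigma=\lambda-\kappa_j$. For $N\ge1$ and
$b_0,\dots,b_N\ge0$,
$$
 \int_{S^d}\Bigl|\sum_{k=0}^Nb_kP_k(h_\kappa^2;e_j,y)\Bigr|\,d\nu_\kappa(y)
 \ge cN^\sigma\sum_{0\le l\le N/2}\frac{b_{N-l}}{(l+1)^{\sigma+1}} .
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{norms}]
Write $\sigma=\sigma_\kappa$. The kernel $L_n^\delta$ is continuous and
symmetric, so for $p=1$ and $p=\infty$ its operator has norm
$\Lambda_n^\delta=\max_x\int|L_n^\delta(W;x,y)|\,d\nu_\kappa(y)$. We must show
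that
\begin{equation}\label{goal}
 \Lambda_n^\delta\sim M_n^\delta:=
 \begin{cases}
 n^\delta,&\delta>\sigma,\\
 n^\sigma\log n,&\delta=\sigma,\\
 n^\sigma,&-1\le\delta<\sigma.
 \end{cases}
\end{equation}
The assertion on convergence then follows by interpolation, the density of
polynomials and the uniform boundedness principle.

\smallskip\noindent
\emph{Upper bound.} Since $x_j^2+y_j^2=2|x_jy_j|+(|x_j|-|y_j|)^2$ and
$n\rho\ge1$,
$$
 y_j^2\le2(|x_jy_j|+\rho^2)\le2n\rho\,(|x_jy_j|+\rho/n)
$$
for every $j$. For an index $i$ with $|x_i|$ maximal we have the better bound
$y_i^2\le\sqrt{d+1}\,|x_iy_i|$. After multiplication by $h_\kappa^2(y)$, the two
products in \eqref{estK} are therefore at most
$c(n\rho)^{|\kappa|-\min_j\kappa_j}$ and $c$. Hence Theorem \ref{pointwise}
gives, for $\delta\ge-1$,
$$
 |L_n^\delta(W;x,y)|\,h_\kappa^2(y)\le
 c\bigl[n^\sigma\rho^{\sigma-\delta-d}+n^{\delta-1}\rho^{-d-1}\bigr].
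$$
The right side depends on $y$ only through $\bar y$. Integrating in polar
coordinates about $\bar x$, we get
$$
 \Lambda_n^\delta\le c\int_{1/n}^3
 \bigl[n^\sigma u^{\sigma-\delta-1}+n^{\delta-1}u^{-2}\bigr]du\le cM_n^\delta .
$$

\smallskip\noindent
\emph{Lower bound.} Take $x=e_j$ with $\kappa_j$ minimal. Proposition
\ref{lower} with $N=n$ and $b_k=A_{n-k}^\delta$ yields
\begin{equation}\label{lowsum}
 \Lambda_n^\delta\ge cn^\sigma\sum_{0\le l\le n/2}
 \frac{A_l^\delta}{(l+1)^{\sigma+1}}\ge cM_n^\delta .
\end{equation}
This proves \eqref{goal}.
\end{proof}

\subsection{Expansions on the ball}
The following theorem contains the result of \cite{DaiXu} for the ball. There
the lower bound for $\proj_n$ is not proved when $n$ is odd and $\kappa_{d+1}$
is the smallest parameter.

\begin{thm}\label{thmB}
The estimates \eqref{estK} and \eqref{estP} hold for the kernels
$K_n^\delta(W_\kappa^B;\phi_Bx,\phi_By)$ and $P_n(W_\kappa^B;\phi_Bx,\phi_By)$,
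and Theorem \ref{norms} holds for $W=W_\kappa^B$.
\end{thm}

\begin{proof}
The right sides of \eqref{estK} and \eqref{estP} depend only on $\bar x$ and
$\bar y$. So the kernel estimates follow from \eqref{ball}, and they give the
upper bound in \eqref{goal} as before.

For the lower bound we test at $\phi_Be_j$ with $\kappa_j$ minimal. If
$j\le d$, the kernel is the same as on the sphere. If $j=d+1$, then
\eqref{ball} deletes the terms of odd degree, and we obtain the sum in
\eqref{lowsum} restricted to $l\equiv n\pmod 2$. This does not change its
order, unless $\delta=-1$ and $n$ is odd.

In that case let $x(u)=ue_1+\sqrt{1-u^2}\,e_{d+1}$ and $\kappa'=\kappa+e_1$.
Differentiating \eqref{poisson} and using $\int t\,d\mu_1(t)=1/(2\kappa_1+1)$,
we find
$$
 Q(y):=\frac{d}{du}P_n(h_\kappa^2;x(u),y)\Big|_{u=0}
 =\frac{2\lambda+2}{2\kappa_1+1}\,y_1P_{n-1}(h_{\kappa'}^2;e_{d+1},y).
$$
As $n$ is odd, $Q$ is even in $y_{d+1}$. By \eqref{ball} it is therefore the
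kernel of the functional $f\mapsto\partial_1(\proj_n(W_\kappa^B)f)(0)$.
Bernstein's inequality $|g'(0)|\le n\max_{[-1,1]}|g|$, for polynomials $g$ of
degree at most $n$, bounds the norm of this functional by
$n\|\proj_n(W_\kappa^B)\|_\infty$. Since
$|y_1|\,d\nu_\kappa\ge y_1^2\,d\nu_\kappa=c\,d\nu_{\kappa'}$, Proposition
\ref{lower} for $\kappa'$ gives
\[
 n\|\proj_n(W_\kappa^B)\|_\infty\ge\int|Q|\,d\nu_\kappa
 \ge c\int|P_{n-1}(h_{\kappa'}^2;e_{d+1},\cdot)|\,d\nu_{\kappa'}
 \ge cn^{\sigma_\kappa+1}.\qedhere
\]
\end{proof}

\subsection{Expansions on the simplex}
The results of \cite{DaiXu} for the simplex read as follows.

\begin{thm}\label{thmT}
The estimates \eqref{estK} and \eqref{estP} hold for the kernels
$K_n^\delta(W_\kappa^T;\phi_Tx,\phi_Ty)$ and $P_n(W_\kappa^T;\phi_Tx,\phi_Ty)$,
and Theorem \ref{norms} holds for $W=W_\kappa^T$.
\end{thm}

\begin{proof}
The kernel estimates are proved in Section 3.3, and they give the upper bound
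in \eqref{goal} as before. By \eqref{simplex},
$$
 L_n^\delta(W_\kappa^T;\phi_Te_j,\phi_Ty)
 =\sum_{k=0}^nA_{n-k}^\delta P_{2k}(h_\kappa^2;e_j,y).
$$
Proposition \ref{lower}, with $N=2n$ and $\kappa_j$ minimal, now gives
\eqref{lowsum} with $2l+1$ in place of $l+1$.
\end{proof}

The local convergence theorem of \cite{DaiXu} also follows. If all $|x_j|$ are
bounded below, then $y_j^2/|x_jy_j|$ is bounded for every $j$, and the proof of
the upper bound works at $x$ with $(d-1)/2$ in place of $\sigma$. Hence, for
$\delta>(d-1)/2$, the means of a continuous function on $T^d$ converge to it
locally uniformly in the interior.

\section{Pointwise estimates of the kernels}

\subsection{The main estimate}
Fix $a\in\RR^{d+1}$ with $|a|:=\sum_j|a_j|\le1$. No constant will depend on
$a$. For $|z|<1$ and $u>0$ put
$$
 F_s(z)=\int\frac{d\mu(t)}{(1-2z\ip at+z^2)^{s}},\qquad
 \Phi(u)=u^{-(d+1)/2}\prod_{j=1}^{d+1}(|a_j|+u)^{-\kappa_j}.
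$$
We shall use two evident properties of $\Phi$:
\begin{equation}\label{Phi}
 u\Phi(u)\text{ is nonincreasing},\qquad
 \Phi(u)\sim\Phi(u')\text{ whenever }u\sim u'.
\end{equation}

\begin{thm}\label{main}
Let $\delta\ge-1$, $q\in\{1,2\}$, and
$$
 G(z)=(1-z^q)^{-\delta-1}(1-z^2)F_{\lambda+1}(z)=\sum_{n=0}^\infty g_nz^n .
$$
Then, for $n\ge1$ and $\rho=\sqrt{2-2|a|}+n^{-1}$,
\begin{equation}\label{gn}
 n|g_n|\le c\bigl[\rho^{-\delta}\Phi(\rho/n)+n^\delta\Phi(\rho^2)\bigr].
\end{equation}
If $\delta\le0$, the second term may be omitted.
\end{thm}

The integrand of $F_s$ is singular when $(z+z^{-1})/2=\ip at$. The next lemma
shows that, after integration, only the vertices of the cube matter. Let
$$
 V=\bigl\{\ip a\varepsilon:\varepsilon\in\{\pm1\}^{d+1}\bigr\}\subset[-|a|,|a|].
$$

\begin{lem}\label{contour}
Let $s>|\kappa|$, $\zeta\in\CC\setminus\RR$ and
$D=\operatorname{dist}(\zeta,V)$. Then, with the principal branch of the power,
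$$
 \Bigl|\int(\zeta-\ip at)^{-s}d\mu(t)\Bigr|
 \le cD^{|\kappa|-s}\prod_{j=1}^{d+1}(|a_j|+D)^{-\kappa_j}.
$$
\end{lem}

\begin{proof}
By conjugation we may assume $\Im\zeta>0$. Choose $\eta_j=\pm1$ with
$\eta_ja_j=|a_j|$. As long as each $t_j$ lies in the closed triangle with
vertices $-1$, $-i\eta_j$, $1$, we have
\begin{equation}\label{imag}
 \Im(\zeta-\ip at)=\Im\zeta+\sum_j|a_j|\,|\Im t_j|>0,
\end{equation}
so the integrand is holomorphic and bounded there. If $\kappa_j>0$, the density
of $\mu_j$ is holomorphic in the strip $|\Re t_j|<1$ and is
$O(|t_j\mp1|^{\kappa_j-1})$ at $\pm1$. By Cauchy's theorem we may replace
$[-1,1]$, in each such variable in turn, by the other two sides of the
triangle,
$$
 t_j=\varepsilon_j(1-\tau_j)-i\eta_j\tau_j,\qquad
 \varepsilon_j=\pm1,\quad 0\le\tau_j\le1 .
$$
On these sides $|t_j-\varepsilon_j|=\sqrt2\,\tau_j$ and
$|d\mu_j|\le c\tau_j^{\kappa_j-1}d\tau_j$. If $\kappa_j=0$, we keep
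$t_j=\varepsilon_j=1$ and put $\tau_j=0$.

Let $R=|\zeta-\ip at|$ and $H=\sum_j|a_j|\tau_j$. Then $H\le R$ by
\eqref{imag}, and $D\le|\zeta-\ip a\varepsilon|\le R+\sqrt2H$. Hence
$D+H\le4R$, and the modulus of our integral is at most
\begin{equation}\label{positive}
 c\int_0^1\!\!\cdots\!\int_0^1\Bigl(D+\sum_j|a_j|\tau_j\Bigr)^{-s}
 \prod_{\kappa_j>0}\tau_j^{\kappa_j-1}d\tau_j .
\end{equation}
For $\beta>\gamma>0$, $B\ge D$ and $b\ge0$ we have
$$
 \int_0^1(B+b\tau)^{-\beta}\tau^{\gamma-1}d\tau
 \le cB^{\gamma-\beta}(b+B)^{-\gamma}\le cB^{\gamma-\beta}(b+D)^{-\gamma}.
$$
Indeed, drop $b\tau$ if $b\le B$, and integrate over $(0,\infty)$ if $b>B$.
Thus integration in $\tau_j$ removes that variable from \eqref{positive},
lowers $s$ by $\kappa_j$, and produces the factor $(|a_j|+D)^{-\kappa_j}$.
Since $s>|\kappa|$, this can be done for every variable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
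Let $z=e^{-1/n+i\theta}$ be nonreal, and put
$$
 \zeta=\tfrac12(z+z^{-1}),\qquad D=\operatorname{dist}(\zeta,V),\qquad X=|1-z^2| .
$$
Then $\zeta\notin\RR$ and $1-2zu+z^2=2z(\zeta-u)$. By continuity in
$u\in[-1,1]$, $F_s(z)$ is the integral in Lemma \ref{contour} times a factor of
modulus $|2z|^{-s}\sim1$. Therefore
$$
 |F_{\lambda+1}(z)|\le c\,\Phi(D),\qquad |F_{\lambda+2}(z)|\le c\,\Phi(D)/D .
$$
Differentiation under the integral sign gives
$zF_s'=s[(1-z^2)F_{s+1}-F_s]$. Since $X\le2|1-z^q|$, $X\le 2$ and
$\delta+1\ge0$, the factor $(1-z^q)^{-\delta-1}(1-z^2)$ is $O(X^{-\delta})$ and
its derivative is $O(X^{-\delta-1})$. It follows that
\begin{equation}\label{Gprime}
 |zG'(z)|\le cX^{-\delta-1}\Bigl(1+\frac{X^2}D\Bigr)\Phi(D).
\end{equation}
We insert this in Cauchy's inequality
$n|g_n|\le\frac e{2\pi}\int_{-\pi}^\pi|zG'(z)|\,d\theta$.

The set $V$ is real and symmetric, so $X$ and $D$ are unchanged by
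$z\mapsto\bar z$ and $z\mapsto-z$. It thus suffices to integrate over
$0<\theta<\pi/2$. There $\Re\zeta>0$, so the distance $D$ is attained at a
point $\cos\psi\in V$ with $0\le\psi\le\pi/2$. Consequently $n|g_n|$ is bounded
by $c$ times a sum of at most $2^{d+1}$ integrals
$$
 I=\int_0^{\pi/2}X^{-\delta-1}\Bigl(1+\frac{X^2}E\Bigr)\Phi(E)\,d\theta,\qquad
 E=|\zeta-\cos\psi|=\frac{|z-e^{i\psi}||z-e^{-i\psi}|}{2|z|},
$$
one for each such $\psi$. Put $r=\psi+n^{-1}$. Then $r\ge\rho$, because
$\psi^2\ge2-2\cos\psi\ge2-2|a|$. Both terms on the right of \eqref{gn} are
nonincreasing in $\rho$, by \eqref{Phi} and $\delta\ge-1$. So it is enough to
bound $I$ by these terms with $r$ in place of $\rho$. Since
$|1-e^{-1/n+i\varphi}|\sim|\varphi|+n^{-1}$ for $|\varphi|\le\pi$,
$$
 X\sim\theta+n^{-1},\qquad E\sim(\theta+\psi+n^{-1})\,Y,\qquad
 \text{where }Y=|\theta-\psi|+n^{-1}.
$$
We split $I$ at $\theta=\psi/2$.

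For $\theta\ge\psi/2$ we have $X\ge cr$, $Y\le cX$ and $E\sim XY\ge cr/n$. In
particular $1+X^2/E\le cE/Y^2$. By \eqref{Phi}, this part of $I$ is at most
$$
 c\int_{\psi/2}^{\pi/2}X^{-\delta-1}E\,\Phi(E)\,\frac{d\theta}{Y^2}
 \le cr^{-\delta-1}\,\frac rn\,\Phi\Bigl(\frac rn\Bigr)\int_\RR\frac{d\theta}{Y^2}
 \le cr^{-\delta}\Phi\Bigl(\frac rn\Bigr).
$$

For $\theta\le\psi/2$ we have $E\sim r^2$ and $X\le cr$, so this part of $I$ is
at most
$$
 c\,\Phi(r^2)\int_{1/n}^ru^{-\delta-1}du .
$$
If $\delta>0$, this is at most $cn^\delta\Phi(r^2)$. If $\delta\le0$, then
$u^{-\delta-1}\le nr^{-\delta}$, and we get
$cr^{-\delta}\,nr\,\Phi(r^2)\le cr^{-\delta}\Phi(r/n)$ by \eqref{Phi}, because
$r^2\ge r/n$.
\end{proof}

\subsection{Proof of the estimate on the sphere}
Take $a_j=x_jy_j$ and $q=1$ in Theorem \ref{main}. Then
$2-2|a|=\|\bar x-\bar y\|^2$, so the two definitions of $\rho$ agree, and
$g_n=L_n^\delta(h_\kappa^2;x,y)$ by \eqref{poisson}. For $\delta>-1$, dividing
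\eqref{gn} by $nA_n^\delta\sim n^{\delta+1}$ gives \eqref{estK}. For
$\delta=-1$ the second term is absent, and dividing by $n$ gives \eqref{estP}.
This proves Theorem \ref{pointwise}. \qed

\subsection{Proof of the estimate on the simplex}
Take $a_j=\varepsilon_jx_jy_j$ and $q=2$. By \eqref{poisson} and
\eqref{simplex}, $L_n^\delta(W_\kappa^T;\phi_Tx,\phi_Ty)$ is the average of
$g_{2n}$ over $\varepsilon\in\{\pm1\}^{d+1}$. The bound \eqref{gn} does not
depend on $\varepsilon$, and it changes by a bounded factor when $n$ is
replaced by $2n$. The kernel estimates of Theorem \ref{thmT} follow. \qed

\section{The lower bound}

Fix $j$, let $\sigma=\lambda-\kappa_j\ge0$, and write
$P_k(h_\kappa^2;e_j,y)=Z_k(y_j)$. The image of $\nu_\kappa$ under
$y\mapsto y_j$ has the density
$$
 w(t)=c\,|t|^{2\kappa_j}(1-t^2)^{\sigma-1/2},\qquad -1<t<1 .
$$
Let $p_k$ be the orthonormal polynomials of $w$. For each $N$, the polynomial
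$\sum_{k\le N}Z_k$ has degree at most $N$ and represents, in $L^2(w)$,
evaluation at $1$ on the polynomials of degree at most $N$. It therefore equals
$\sum_{k\le N}p_k(1)p_k$, and so $Z_k=p_k(1)p_k$. We first bound $Z_k$ from
below on $[1,\infty)$.

\begin{lem}\label{growth}
For $k\ge0$ and $s\ge0$,
$$
 Z_k(\cosh s)\ge c\,(k+1)^{2\sigma}(1+ks)^{-\sigma}e^{ks}.
$$
\end{lem}

\begin{proof}
Write $k=2m+\epsilon$ with $\epsilon\in\{0,1\}$. The substitution $u=2t^2-1$
shows that $p_k(t)$ is a multiple of $t^\epsilon P_m^{(\alpha,\beta)}(2t^2-1)$,
where $\alpha=\sigma-\frac12$ and $\beta=\kappa_j+\epsilon-\frac12$. The Jacobi
polynomial $P_m^{(\alpha,\beta)}$ has the value
$\binom{m+\alpha}m\sim(m+1)^\alpha$ at $1$, and its squared norm is comparable
to $(m+1)^{-1}$ \cite[(4.1.1), (4.3.3)]{Sz}. Hence
$Z_k(1)=p_k(1)^2\sim(k+1)^{2\sigma}$. Its hypergeometric form
\cite[(4.21.2)]{Sz} gives, with $(b)_l=b(b+1)\cdots(b+l-1)$,
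\begin{equation}\label{series}
 \frac{Z_k(\cosh s)}{Z_k(1)}=(\cosh s)^\epsilon\sum_{l=0}^m\binom ml
 \frac{(m+\lambda+\epsilon)_l}{(\sigma+\frac12)_l}\sinh^{2l}s .
\end{equation}
We compare this with the same formula for $\alpha=\beta=-\frac12$, namely
$$
 \cosh2ms=\sum_{l=0}^mu_l,\qquad
 u_l=\binom ml\frac{(m)_l}{(\frac12)_l}\sinh^{2l}s .
$$
Applying $\frac12\tanh s\,\frac d{ds}$ to this identity gives
$\sum_llu_l=m\tanh s\,\sinh2ms\le ms\cosh2ms$. Since
$(\frac12)_l/(\sigma+\frac12)_l\sim(1+l)^{-\sigma}$, the sum in \eqref{series}
is at least
$$
 c\sum_{l=0}^m(1+l)^{-\sigma}u_l\ge c\,(1+ms)^{-\sigma}\cosh2ms ,
$$
by Jensen's inequality for the convex nonincreasing function
$l\mapsto(1+l)^{-\sigma}$. Finally,
$(\cosh s)^\epsilon\cosh2ms\ge e^{ks}/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
If $F$ is holomorphic in the unit disc and continuous on its closure, then
\begin{equation}\label{FR}
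 \Bigl|\int_0^1F(r)\,dr\Bigr|
 =\Bigl|\frac i{2\pi}\int_0^{2\pi}\theta e^{i\theta}F(e^{i\theta})\,d\theta\Bigr|
 \le\int_0^{2\pi}|F(e^{i\theta})|\,d\theta .
\end{equation}
Indeed, the two expressions inside the first absolute values agree for
monomials, hence for uniform limits of polynomials. This is a weak form of the
Fej\'er--Riesz inequality \cite[Chapter 3]{Du}. Let $f=\sum_{k=0}^Nb_kZ_k$ and
apply \eqref{FR} to
$$
 F(z)=(1-z^2)^{2\sigma}(1+z^2)^{2\kappa_j}\,z^Nf\Bigl(\frac{z+z^{-1}}2\Bigr).
$$
On the circle,
$|F(e^{i\theta})|=4^{\lambda}|\sin\theta|^{2\sigma}|\cos\theta|^{2\kappa_j}|f(\cos\theta)|$.
So the right side of \eqref{FR} is a constant times $\int_{-1}^1|f|w\,dt$,
which is the integral in the proposition. On $(0,1)$ we have $F\ge0$ by Lemma
\ref{growth}. Putting $r=e^{-s}$ and using the lemma again, we obtain
$$
 \int_{-1}^1|f|w\,dt\ge c\int_0^1F(e^{-s})\,ds
 \ge c\sum_{k=0}^Nb_k(k+1)^{2\sigma}
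 \int_0^1\frac{s^{2\sigma}e^{-(N-k)s}}{(1+ks)^{\sigma}}\,ds .
$$
Keep the terms $k=N-l$ with $0\le l\le N/2$, and in each of them keep the range
$0\le s\le1/(l+1)$. There $e^{-ls}\ge e^{-1}$ and $1+ks\le(N+1)/(l+1)$. Such a
term is therefore at least
\[
 c\,b_{N-l}N^{2\sigma}\Bigl(\frac{l+1}{N+1}\Bigr)^{\sigma}(l+1)^{-2\sigma-1}
 \ge cN^\sigma\frac{b_{N-l}}{(l+1)^{\sigma+1}}.\qedhere
\]
\end{proof}

\end{document}
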